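\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathfrak{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp stability for Gowers-Host-Kra norms]{Sharp dimension-free stability for Gowers-Host-Kra norms on Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\geq 2$ and $p=2^k/(k+1)$, Eisner and Tao found the best constant in the inequality $\|f\|_{U^k}\leq A(k,n)\|f\|_p$ on $\R^n$. Its extremizers are Gaussians with polynomial phases, and Neuman proved, without a rate, that near extremizers are close to them. We show that a complex-valued function attaining the fraction $1-\delta$ of the bound is within $C\delta^{1/\max(2,p)}\|f\|_p$ of an extremizer in $L^p$. The exponent is optimal, and $C$ depends on neither $k$ nor $n$. For $k\geq 16$ we find the best constant exactly, in every dimension. For all $k\geq 3$ we find the best constant in the limit $\delta\to 0$.
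\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\noindent Fix integers $k\geq 2$ and $n\geq 1$. The uniformity norm of Gowers \cite{Gow} and Host-Kra \cite{HK} is given, for $f:\R^n\to\C$, by
\[
\|f\|_{U^k}^{2^k}=\int_{\R^{(k+1)n}}\prod_{\alpha\in\{0,1\}^k}\mathcal{C}^{|\alpha|}f(x+\alpha\cdot\vec h)\,dx\,d\vec h,
\]
where $\mathcal{C}$ is complex conjugation, $|\alpha|=\sum_i\alpha_i$ and $\alpha\cdot\vec h=\sum_i\alpha_ih_i$. Eisner and Tao \cite{ET} proved that
\begin{equation}\label{ET}
\|f\|_{U^k}\leq A(k,n)\|f\|_p,\qquad p=\frac{2^k}{k+1},\qquad A(k,n)^{2^k}=\Big(\frac{2^k}{(k+1)^{(k+1)/2}}\Big)^n.
\end{equation}
The letter $p$ always denotes this exponent. The extremizers form the set $\G$ consisting of $0$ and the functions $e^{Q+iP}$, where $Q$ is a real quadratic polynomial with negative definite leading part and $P$ is a real polynomial of degree at most $k-1$. We write
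\[
\dist(f)=\inf_{g\in\G}\|f-g\|_p,
\]
and we call $f\in L^p(\R^n)$ a $(1-\delta)$ near extremizer if $\|f\|_{U^k}\geq(1-\delta)A(k,n)\|f\|_p$.

Neuman \cite[Theorem 1.1]{Neu} showed that for each $k$, $n$ and $\epsilon>0$ there is a $\delta>0$ for which all $(1-\delta)$ near extremizers satisfy $\dist(f)\leq\epsilon\|f\|_p$. That argument does not say how $\delta$ depends on any of the three parameters. Our first theorem supplies the dependence.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $k\geq 2$, $n\geq 1$ and $\delta\in[0,1]$, every complex-valued $(1-\delta)$ near extremizer $f$ satisfies
\begin{equation}\label{main}
\dist(f)\leq C\,\delta^{1/\max(2,p)}\,\|f\|_p.
\end{equation}
For no pair $(k,n)$ can the exponent be increased, even if $C$ is allowed to depend on $(k,n)$.
\end{theorem}

\noindent It is then natural to ask for the best constant. Define the deficit
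\[
D(f)=\|f\|_p^p-A(k,n)^{-p}\|f\|_{U^k}^p,
\]
so that a $(1-\delta)$ near extremizer has $D(f)\leq p\delta\|f\|_p^p$. For $k\geq 3$, that is for $p\geq 2$, put
\begin{equation}\label{cp}
c_p=\min_{0\leq\tau\leq 1/2}\psi(\tau),\qquad\psi(\tau)=(1-\tau)^p-\tau^p+p\tau^{p-1}.
\end{equation}
This is the constant in the remainder term of the Hardy inequalities of Frank and Seiringer \cite{FS}.

\begin{theorem}\label{thm:sharp}
Let $k\geq 3$ and $n\geq 1$, and consider the inequality
\begin{equation}\label{sharp}
\|f\|_{U^k}^p\leq A(k,n)^p\big(\|f\|_p^p-c_p\dist(f)^p\big).
\end{equation}
\begin{enumerate}
\item[(i)] If $k\geq 16$, then \eqref{sharp} holds for every $f\in L^p(\R^n)$.
\item[(ii)] If $k\geq 6$, then \eqref{sharp} holds for all $(1-\delta_k)$ near extremizers, where $\delta_k>0$ depends only on $k$.
\item[(iii)] If $k\in\{3,4,5\}$, then for every $\delta>0$ it fails for some $(1-\delta)$ near extremizer.
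\end{enumerate}
In \textup{(i)} and \textup{(ii)}, the constant $c_p$ is the largest possible for each $k$ and $n$.
\end{theorem}

\noindent As $\delta\to0$, the best constant can be found for the remaining $k\geq 3$ too. Let $\epsilon_{k,n}(\delta)$ be the supremum of $\dist(f)/\|f\|_p$ over all nonzero $(1-\delta)$ near extremizers.

\begin{theorem}\label{thm:asymp}
For every $n\geq 1$,
\[
\lim_{\delta\to0}\frac{\epsilon_{k,n}(\delta)^p}{\delta}=
\begin{cases}8/3&\text{if }k=3,\\ p/c_p&\text{if }k\geq 4.\end{cases}
\]
The same is true with $\sup_n\epsilon_{k,n}(\delta)$ in place of $\epsilon_{k,n}(\delta)$.
\end{theorem}

\noindent Thus for $k\geq 16$ the least $C$ for which \eqref{main} holds with given $k$ and $n$ is exactly $(p/c_p)^{1/p}$. This number lies between $2^{1-1/p}$ and $2p^{1/p}<2.005$. We do not determine the best global constant for $k\leq 15$. In particular, we do not know whether \eqref{sharp} holds for all $f$ when $6\leq k\leq 15$.

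The proofs also give an inverse theorem which determines the deficit up to a factor depending only on $k$. With $p'$ the conjugate exponent, let
\[
W(f)=\sup\Big\{\Big|\int_{\R^n}f\bar g\Big|:\ g\in\G,\ \|g\|_{p'}=1\Big\}.
\]

\begin{theorem}\label{thm:inverse}
Let $\kappa=2^{-10k^2-26k}$. For all $k\geq 2$, $n\geq 1$ and $f\in L^p(\R^n)$,
\[
\kappa\big(\|f\|_p^p-W(f)^p\big)\leq D(f)\leq\|f\|_p^p-W(f)^p.
\]
\end{theorem}

\noindent Two cases of \eqref{main} were known, with constants allowed to depend on $k$ and $n$. When $k=2$ one has $\|f\|_{U^2}=\|\hat f\|_4$, and the estimate is Christ's sharpened Hausdorff-Young inequality \cite{ChHY} for $L^{4/3}$. When $f\geq0$, it follows from the recent theorem of Ammari \cite{Am} on extremizable Brascamp-Lieb data. That theorem treats general tuples of nonnegative functions, with a constant depending on the datum; Ammari and Figalli \cite{AF} go on to data without extremizers. Bennett and Christ \cite{BC} treat complex-valued inputs when all exponents lie in $(1,2)$, which here means $k=2$. They give perturbative obstructions to better exponents, and they point to the Gowers-Host-Kra forms as a case where results for nonnegative functions do not carry over to complex ones. Qualitative stability for Young's inequality is due to Christ \cite{ChY}, and for variants of the $U^k$ norms on nonnegative functions to Kova\v{c} and Rogers \cite{KR}. To our knowledge, no rate was known for complex-valued $f$ when $k\geq 3$, and independence of the dimension is new even when $k=2$ or $f\geq 0$.\\

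\noindent The argument has a local part and a global part, as in Bianchi-Egnell \cite{BE}, and uses none of the stability theorems just mentioned. The local part, Sections \ref{sec:norm} and \ref{sec:local}, is an expansion about an extremizer. It divides the perturbation into small and large values, following \cite{ChHY}, and uses a spectral gap on Hermite polynomials, as do \cite{ChHY,Am}. The main new estimate there, Lemma \ref{lem:cluster}, bounds the contribution of cubes on which the perturbation is large at two or more vertices. Its loss is only $4^k$, which is what makes uniformity in $k$ possible.

The global part is Section \ref{sec:flow}. From Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} we take the plan of proving a local estimate that is uniform in the dimension, and of replacing compactness by a flow which is stopped when that estimate becomes available. Our flow is random. It is a form of Eldan's stochastic localization \cite{El}, and it handles modulus and phase together. Sections \ref{sec:concl} and \ref{sec:const} deduce the inequalities above, and Section \ref{sec:ex} shows that they are sharp.

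\section{Basics}\label{sec:basics}

\noindent We use the abbreviations
\[
M=2^k,\qquad q=\frac{2k}{k+1},\qquad\eta_0=\frac1{4M^3},\qquad r_j=1-\frac{2j}{k+1}\quad(0\leq j\leq k).
\]
Note that $4/3\leq q\leq p\leq M/3$, that $q<2$, and that $2/q=1+1/k$. The indices $\alpha,\beta$ range over $\{0,1\}^k$, and a sum over $\alpha<\beta$ is a sum over unordered pairs of distinct indices.\\

\noindent\textbf{Symmetries:} Let $L$ be an invertible matrix, $x_0\in\R^n$, and $P$ a real polynomial of degree at most $k-1$. The map $f\mapsto|\det L|^{1/p}e^{iP}f(L\cdot+x_0)$ preserves $\G$ and each of $\|f\|_p$, $\|f\|_{U^k}$, $W(f)$ and $\dist(f)$. It preserves $\int f\bar g$ if $g$ is transformed in the same way with $p'$ in place of $p$. The latter action is transitive on $\{g\in\G:\|g\|_{p'}=1\}$.\\

\noindent\textbf{Passage to Gaussian measure:} Let $\gamma$ denote both the standard Gaussian measure on $\R^n$ and its density. We identify $f\in L^p(\R^n)$ with $F=f\gamma^{-1/p}\in L^p(\gamma)$, and write $D(F)$, $W(F)$, $\dist(F)$ accordingly. Constants $F$ correspond to members of $\G$. Norms of functions called $f$ or $g$ refer to Lebesgue measure, all other norms refer to $\gamma$, and $\E F=\int F\,d\gamma$.

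Let $Z_0,\dots,Z_k$ be independent standard Gaussian vectors in $\R^n$, and set
\[
X_\alpha=\frac{Z_0+\sum_{i=1}^k(-1)^{\alpha_i}Z_i}{\sqrt{k+1}},\qquad
N(F)=\Big(\E\prod_\alpha\mathcal{C}^{|\alpha|}F(X_\alpha)\Big)^{1/M}.
\]
We have $X_\alpha=x+\alpha\cdot\vec h$ with $x=X_{\vec0}$ and $h_i=-2Z_i/\sqrt{k+1}$, and this change of variables has Jacobian $A(k,n)^M$. Also $\sum_\alpha|X_\alpha|^2=p\sum_i|Z_i|^2$, so $\prod_\alpha\gamma(X_\alpha)^{1/p}=\prod_i\gamma(Z_i)$. Hence
\[
N(F)=A(k,n)^{-1}\|f\|_{U^k},\qquad D(F)=\|F\|_p^p-N(F)^p.
\]
In particular $N$ is a norm. The Gowers-Cauchy-Schwarz inequality \cite{TV} and \eqref{ET} become
\begin{equation}\label{GCS}
\Big|\E\prod_\alpha\mathcal{C}^{|\alpha|}F_\alpha(X_\alpha)\Big|\leq\prod_\alpha N(F_\alpha)\leq\prod_\alpha\|F_\alpha\|_p.
\end{equation}
Taking all but one of the functions equal to $1$ gives $|\int f\gamma^{1/p'}|=|\E F|\leq N(F)$. By the symmetries,
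\begin{equation}\label{WN}
W(F)\leq N(F)\leq\|F\|_p.
\end{equation}
So the seminorms $W$ and $N$ are continuous on $L^p(\gamma)$.\\

\noindent\textbf{Hypercontractivity:} Let $\Pi_d$ be the projection onto Hermite polynomials of degree $d$. Let $X,X'$ be jointly Gaussian standard vectors with correlation $r$, meaning $\E X_iX_j'=r\delta_{ij}$. Mehler's formula states that $\E G(X)\overline{G(X')}=\sum_dr^d\|\Pi_dG\|_2^2$ for $G\in L^2(\gamma)$. Nelson's theorem \cite{Nel} states that
\begin{equation}\label{nelson}
\E|G(X)H(X')|\leq\|G\|_q\|H\|_q\qquad\text{if }|r|\leq q-1.
\end{equation}
If $\alpha$ and $\beta$ differ in $j\geq1$ places, then $X_\alpha,X_\beta$ have correlation $r_j$, and $|r_j|\leq\frac{k-1}{k+1}=q-1$. Thus \eqref{nelson} applies to any two distinct vertices. Taking $r=q-1$ and using $(\frac{k+1}{k-1})^k\leq9$, we also get
\begin{equation}\label{low}
\sum_{d\leq k}\|\Pi_dG\|_2^2\leq9\|G\|_q^2,
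\end{equation}
first for $G\in L^2(\gamma)$ and then by density for $G\in L^q(\gamma)$.\\

\noindent\textbf{Scalar inequalities:} For $z=x+iy\in\C$ define the nonnegative convex function
\[
\Phi(z)=|1+z|^p-1-px.
\]
The inequality in part (c) below appears in \cite{FS}. We include a proof because we need the cases of equality.

\begin{lemma}\label{lem:scalar}
\textup{(a)} If $|z|\leq\eta_0$, then
\[
\Big|\Phi(z)-\frac p2\big((p-1)x^2+y^2\big)\Big|\leq\frac p6M^2|z|^3\qquad\text{and}\qquad\Phi(z)\leq p^2|z|^2.
\]
\textup{(b)} If $0<\eta\leq\eta_0$ and $|z|\geq\eta$, then $\max(1,|1+z|)^p\leq7\eta^{-2}\Phi(z)$.

\noindent\textup{(c)} If $p\geq2$, then $\min_{z\neq0}\Phi(z)/|z|^p=c_p$, and $2^{-p}\leq c_p\leq2p2^{-p}\leq1$. If $p>2$, every minimizer is of the form $z=-R$ with $R\geq2$ and $\psi(1/R)=c_p$.
\end{lemma}

\begin{proof}
(a) The power series of $(1+z)^{p/2}(1+\bar z)^{p/2}$ is majorized by that of $(1-|z|)^{-p}$, whose $j$th coefficient is at most $p^j$. The terms of order at least three therefore sum to at most $\frac32p^3|z|^3\leq\frac p6M^2|z|^3$ in modulus. The second bound follows from the first.

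(b) Since $p-1\geq1/3$, part (a) gives $\Phi\geq p\eta^2/8$ on the circle $|z|=\eta$. By convexity, $\Phi(z)\geq p\eta|z|/8$ for $|z|\geq\eta$. Hence
\[
\max(1,|1+z|)^p\leq1+p|z|+\Phi(z)\leq(6\eta^{-2}+8\eta^{-1}+1)\Phi(z)\leq7\eta^{-2}\Phi(z).
\]

(c) The bounds on $c_p$ follow from $\psi(\tau)\geq(1-\tau)^p$ and $\psi(1/2)=2p2^{-p}$. If $p=2$, then $\Phi(z)=|z|^2$ and $\psi=1$. Let $p>2$, so that $\psi(0)>\psi(1/2)$. On the circle $|z|=R$, $\Phi$ is a function of $x$ with derivative $p(|1+z|^{p-2}-1)$. If $R<2$, its minimum occurs where $|1+z|=1$, and equals $pR^2/2>\psi(1/2)R^p$. If $R\geq2$, its minimum occurs only at $z=-R$, and equals $\psi(1/R)R^p$.
\end{proof}

\section{Normalization}\label{sec:norm}

\noindent We shall expand about an extremizer at which the supremum $W(f)$ is attained. The compactness lemma which provides one contributes no constant to our estimates.

\begin{lemma}\label{lem:compact}
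Let $1<s<\infty$, and let $g_j\in\G$ be bounded in $L^s(\R^n)$. Along a subsequence, either $g_j\to0$ weakly, or $g_j=e^{Q_j+iP_j}$, where $Q_j\to Q$ and $P_j\to P$ coefficientwise and $e^{Q+iP}\in\G$. In the second case $g_j\to e^{Q+iP}$ in $L^s$.
\end{lemma}

\begin{proof}
We pass to subsequences freely, and may assume $\|g_j\|_s=1$. Then $|g_j|^s$ is a Gaussian density, with mean $x_j$ and covariance $\Sigma_j$, say. If $|x_j|+\|\Sigma_j\|\to\infty$, its mass in any fixed ball tends to zero. If the least eigenvalue of $\Sigma_j$ tends to zero, all but $o(1)$ of its mass lies in a slab of width $o(1)$. In both cases H\"older's inequality gives $g_j\to0$ in $L^1_{\mathrm{loc}}$, and so weakly in $L^s$.

Otherwise $Q_j\to Q$, and $Q$ has negative definite leading part. Choose $P_j(0)\in[0,2\pi]$. If the $P_j$ are bounded, we are in the second case, and dominated convergence applies. If not, write $P_j=\tau_j\tilde P_j$, where $\tau_j\to\infty$ and $\tilde P_j$ converges to a nonconstant polynomial $\tilde P$. Integration by parts shows that $\int g_j\chi\to0$ for smooth $\chi$ compactly supported in $\{\nabla\tilde P\neq0\}$. Such $\chi$ are dense in $L^{s'}$, so $g_j\to0$ weakly.
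\end{proof}

\noindent Let $V$ be the real vector space of polynomials $S=Q+iP$, where $Q,P$ are real, $\deg Q\leq2$ and $\deg P\leq k-1$. Fix a norm $\|\cdot\|_V$ on it. From $|e^S-1-S|\leq|S|^2e^{|Q|}$ we get, for fixed $k,n$ and each $1\leq l<\infty$,
\begin{equation}\label{chart}
\|e^S-1-S\|_l=O(\|S\|_V^2)\qquad\text{as }S\to0.
\end{equation}
We say that $F\in L^p(\gamma)$ is \emph{normalized} if $\E F=W(F)=1$.

\begin{lemma}\label{lem:norm}
Every nonzero $F$ can be normalized by applying a symmetry and multiplying by a nonzero scalar. If $F=1+\phi$ is normalized, then
\begin{equation}\label{orth}
\Pi_d\re\phi=0\quad(d\leq2),\qquad\Pi_d\im\phi=0\quad(d\leq k-1).
\end{equation}
\end{lemma}

\begin{proof}
Since Gaussians form an approximate identity, $W(F)>0$. By Lemma \ref{lem:compact} with $s=p'$, the supremum defining $W(F)$ is attained. A symmetry moves the maximizer to $\gamma^{1/p'}$, which proves the first claim.

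Let $F$ be normalized and $Q+iP\in V$. For small real $t$ we have $\gamma^{1/p'}e^{t(Q+iP)}\in\G$. Therefore $\re\E[Fe^{t(Q-iP)}]\leq\|e^{tQ}\|_{p'}$, with equality at $t=0$. By \eqref{chart} we may differentiate at $t=0$, and we obtain $\E[Q\re\phi+P\im\phi]=0$.
\end{proof}

\section{Control of the deficit near an extremizer}\label{sec:local}

\noindent In this section $F=1+\phi$ is normalized. Given $0<\eta\leq\eta_0$, let
\[
\Omega=\{|\phi|>\eta\},\qquad a=\phi1_{\Omega^c},\qquad b=\phi1_\Omega,\qquad B=\E\Phi(b),\qquad m=\|F\|_p^p-1.
\]
Since $\E\phi=0$,
\begin{equation}\label{m}
m=\E\Phi(\phi)=\E\Phi(a)+B.
\end{equation}
The spectral gap will be
\[
\sigma=\min\Big\{\frac{pk(k-1)}{(k+1)^2},\ k!\Big(\frac2{k+1}\Big)^k\Big\}.
\]
The first entry is at least $8/27$. The second is at least $(2/e)^k$, because $(k+1)^k/k!=\prod_{i\leq k}(1+1/i)^i$. Hence $1/M\leq\sigma\leq p$. For $k=3$, $\sigma=3/4$.

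\begin{proposition}\label{prop:local}
Let $K_\eta=17p\eta^{-1}(7\eta^{-2})^{1+1/k}$. If $m\leq\eta^2/7$, then
\[
D(F)\geq\big(1-K_\eta B^{1/k}\big)B+\frac p2\big(\sigma-2M^2\eta\big)\|a\|_2^2.
\]
\end{proposition}

\subsection{The quadratic form}

The eigenvalues of the second variation are expressed through
\[
\lambda_d^\pm=\sum_{j=0}^k(\pm1)^j\binom kjr_j^d.
\]

\begin{lemma}\label{lem:spec}
We have $\lambda_d^+\leq M$ and $\lambda_d^-\geq0$ for all $d\geq0$. Moreover,
\[
\lambda_d^+\leq\lambda_3^+=p-\frac{pk(k-1)}{(k+1)^2}\leq p-\sigma\quad(d\geq3),\qquad\lambda_d^-\geq\sigma\quad(d\geq k).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the average of independent uniform signs $\varepsilon_0,\dots,\varepsilon_k$. Then $\lambda_d^+=M\E(\varepsilon_0\xi)^d$. This is $M\E\xi^d$ for even $d$ and, by symmetry among the signs, $M\E\xi^{d+1}$ for odd $d$. The claims on $\lambda_d^+$ follow from $|\xi|\leq1$ and $\E\xi^4=(3k+1)/(k+1)^3$.

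The number $\lambda_d^-$ is a $k$th finite difference of $x^d$ with step $2/(k+1)$, so it vanishes for $d<k$. For $d\geq k$ it is $k!(2/(k+1))^k$ times the divided difference of $x^d$ at $r_0,\dots,r_k$. That divided difference is the coefficient of $t^{d-k}$ in
\[
\prod_{j=0}^k\frac1{1-r_jt}=\frac1{1-t}\prod_{1\leq j\leq k/2}\frac1{1-r_j^2t^2},
\]
where we used $r_0=1$ and $r_{k+1-j}=-r_j$. Every coefficient of this series is at least $1$.
\end{proof}

\subsection{Cubes with several large vertices}

Let $J$ be the number of indices $\alpha$ with $X_\alpha\in\Omega$.

\begin{lemma}\label{lem:cluster}
Let $H:\R^n\to[1,\infty)$ be measurable and equal to $1$ off $\Omega$, and suppose that $\mu=\E[H^p1_\Omega]\leq1$. Then
\[
\E\Big[1_{J\geq2}\prod_\alpha H(X_\alpha)\Big]\leq M^2\mu^{1+1/k}.
\]
\end{lemma}

\begin{proof}
We may assume $\mu>0$. Let $\tilde H$ equal $\mu^{-1/p}H$ on $\Omega$ and $1$ elsewhere, so that $\|\tilde H\|_p^p\leq2$. On the event $J\geq2p/q$,
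\[
\prod_\alpha H(X_\alpha)=\mu^{J/p}\prod_\alpha\tilde H(X_\alpha)\leq\mu^{2/q}\prod_\alpha\tilde H(X_\alpha).
\]
By \eqref{GCS}, this event contributes at most $2^{M/p}\mu^{2/q}=2M\mu^{2/q}$.

On the event $2\leq J<2p/q$, let $H_1,H_2$ be the two largest of the $J$ values $H(X_\alpha)$ with $X_\alpha\in\Omega$. The whole product is at most $(H_1H_2)^{J/2}\leq(H_1H_2)^{p/q}$. Thus
\[
\prod_\alpha H(X_\alpha)\leq\sum_{\alpha<\beta}(H^{p/q}1_\Omega)(X_\alpha)\,(H^{p/q}1_\Omega)(X_\beta).
\]
By \eqref{nelson}, each term has expectation at most $\mu^{2/q}$. Finally, $2M+\binom M2\leq M^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

Let $H=\max(1,|F|)$ on $\Omega$ and $H=1$ elsewhere. Put $\mu=\E[H^p1_\Omega]$ and $\nu=\mu^{1+1/k}$. By Lemma \ref{lem:scalar}(b), and because $|b|\leq2H1_\Omega$ and $q\leq p$,
\begin{equation}\label{mu}
\mu\leq7\eta^{-2}B\leq1,\qquad\|b\|_p^p\leq2^p\mu,\qquad\|b\|_q^2\leq4\nu.
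\end{equation}
Write $a_\alpha=\mathcal{C}^{|\alpha|}a(X_\alpha)$ and $b_\alpha=\mathcal{C}^{|\alpha|}b(X_\alpha)$, and define the remainder $\rho$ by
\begin{equation}\label{expand}
\prod_\alpha(1+a_\alpha+b_\alpha)=1+\sum_\alpha(a_\alpha+b_\alpha)+\sum_{\alpha<\beta}a_\alpha a_\beta+\rho.
\end{equation}
The left side has expectation $N(F)^M$, and the linear term has expectation zero.

\subsubsection{The remainder}
Let $s=\sum_\alpha|a_\alpha|$, so that $s\leq M\eta\leq1$. If $J\leq1$, the left side of \eqref{expand} equals $(1+\sum_\alpha b_\alpha)\prod_\alpha(1+a_\alpha)$. Hence
\[
|\rho|\leq\Big(e^s-1-s-\frac{s^2}2\Big)+(e^s-1)\sum_\alpha|b_\alpha|\leq\frac{s^3}4+2s\sum_\alpha|b_\alpha|.
\]
If $J\geq2$, we bound each term of \eqref{expand} separately and get
\[
|\rho|\leq(2e+2M)\prod_\alpha H(X_\alpha)\leq4M\prod_\alpha H(X_\alpha).
\]
Now $\E s^3\leq M\eta\,\E s^2\leq M^3\eta\|a\|_2^2$. Since $a_\alpha b_\alpha=0$ and $\|a\|_q\leq\|a\|_2$, \eqref{nelson} and \eqref{mu} give
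\[
2\,\E\Big[s\sum_\alpha|b_\alpha|\Big]\leq4M^2\|a\|_2\sqrt\nu\leq\frac{M^3\eta}4\|a\|_2^2+\frac{16M}\eta\nu.
\]
With Lemma \ref{lem:cluster} we conclude that
\begin{equation}\label{rho}
\E|\rho|\leq\frac{M^3\eta}2\|a\|_2^2+\Big(\frac{16M}\eta+4M^3\Big)\nu.
\end{equation}

\subsubsection{The quadratic term}
Write $a=u+iv$ with $u,v$ real, and let $\mathcal{Q}=(p-1)\|u\|_2^2+\|v\|_2^2$. By Mehler's formula and Lemma \ref{lem:spec},
\begin{align*}
\re\E\sum_{\alpha<\beta}a_\alpha a_\beta&=\frac M2\sum_{d\geq0}\Big((\lambda_d^+-1)\|\Pi_du\|_2^2+(1-\lambda_d^-)\|\Pi_dv\|_2^2\Big)\\
&\leq\frac M2\big(\mathcal{Q}-\sigma\|a\|_2^2\big)+\frac{M^2}2\Big(\sum_{d\leq2}\|\Pi_du\|_2^2+\sum_{d\leq k-1}\|\Pi_dv\|_2^2\Big).
\end{align*}
By \eqref{orth}, in the last two sums we may replace $u$ by $-\re b$ and $v$ by $-\im b$. By \eqref{low} and \eqref{mu}, they total at most $36\nu$. Therefore
\begin{equation}\label{quad}
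\re\E\sum_{\alpha<\beta}a_\alpha a_\beta\leq\frac M2\big(\mathcal{Q}-\sigma\|a\|_2^2\big)+18M^2\nu.
\end{equation}

\subsubsection{Comparison of the two norms}
We have $4M^3+18M^2\leq4M^4\leq M/\eta$. The concavity of $t\mapsto t^{p/M}$, together with \eqref{expand}, \eqref{rho} and \eqref{quad}, gives
\[
N(F)^p\leq1+\frac pM\big(N(F)^M-1\big)\leq1+\frac p2\Big(\mathcal{Q}-(\sigma-M^2\eta)\|a\|_2^2\Big)+\frac{17p}\eta\nu.
\]
By \eqref{m} and Lemma \ref{lem:scalar}(a),
\[
\|F\|_p^p\geq1+B+\frac p2\big(\mathcal{Q}-M^2\eta\|a\|_2^2\big).
\]
Subtracting, and using $\nu\leq(7\eta^{-2}B)^{1+1/k}$, proves the proposition. \qed

\subsection{A neighborhood independent of the dimension}

For $\eta=\eta_0$ we have $7\eta_0^{-2}=112M^6\leq2^{6k+7}$ and $K_{\eta_0}\leq\frac{68}3\cdot64\cdot112^{3/2}M^{10}\leq2^{21}M^{10}$. Set
\[
K=2^{10k+21},\qquad m_0=(4K)^{-k}=2^{-10k^2-23k},
\]
and define the closed set
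\[
\mathcal{U}=\{F\in L^p(\gamma):\|F\|_p^p\leq(1+m_0)W(F)^p\}.
\]
It contains the constants, and it is invariant under the symmetries and under scalar multiplication. A normalized $F$ belongs to $\mathcal{U}$ exactly when $m\leq m_0$.

\begin{corollary}\label{cor:local}
If $F\in\mathcal{U}$ is normalized and $\eta=\eta_0$, then $KB^{1/k}\leq Km^{1/k}\leq1/4$ and
\begin{equation}\label{local1}
D(F)\geq\big(1-KB^{1/k}\big)B+\frac p{4M}\|a\|_2^2.
\end{equation}
For every $F\in\mathcal{U}$,
\begin{equation}\label{local2}
D(F)\geq\frac{\|F\|_p^p-W(F)^p}{2M^2}.
\end{equation}
\end{corollary}

\begin{proof}
Since $m_0\leq\eta_0^2/7$ and $\sigma-2M^2\eta_0\geq1/(2M)$, Proposition \ref{prop:local} gives \eqref{local1}. By Lemma \ref{lem:scalar}(a) and \eqref{m}, the right side of \eqref{local1} is at least $\frac34B+\frac1{4Mp}\E\Phi(a)\geq m/(2M^2)$. This is \eqref{local2} for normalized $F$, and Lemma \ref{lem:norm} gives the general case.
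\end{proof}

\section{Localization along a Brownian path}\label{sec:flow}

\begin{proposition}\label{prop:global}
If $F\in L^p(\gamma)\setminus\mathcal{U}$, then $D(F)\geq\kappa\|F\|_p^p$.
\end{proposition}

\noindent The idea is to look at $F$ on smaller and smaller scales around a randomly moving point. A continuous $F$ becomes constant in the limit, so at some time it must enter $\mathcal{U}$. On average, the deficit does not increase along the way.

\subsection{A monotonicity result}

The next lemma is a form of Ball's inequality for Brascamp-Lieb forms (see \cite{BCCT}), combined with the Gowers-Cauchy-Schwarz inequality so that phases are retained. Related monotone quantities for the Hausdorff-Young inequality occur in \cite{Jan,QX}.

\begin{lemma}\label{lem:slice}
Let $G:\R^n\to\C$ be bounded and continuous, let $\theta\in[0,1]$, and put $G^y(x)=G(\sqrt\theta\,y+\sqrt{1-\theta}\,x)$. Then
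\[
\int\|G^y\|_p^p\,d\gamma(y)=\|G\|_p^p,\qquad\int D(G^y)\,d\gamma(y)\leq D(G).
\]
\end{lemma}

\begin{proof}
Let $(X'_\alpha)$ be an independent copy of $(X_\alpha)$. The family $(\sqrt\theta X'_\alpha+\sqrt{1-\theta}X_\alpha)$ has the same law as $(X_\alpha)$. Looking at one vertex gives the identity. Let $H(y)=N(G^y)$. Apply the first inequality of \eqref{GCS} conditionally on $(X'_\alpha)$, and then apply \eqref{GCS} to $H$:
\[
N(G)^M=\E\prod_\alpha\mathcal{C}^{|\alpha|}G^{X'_\alpha}(X_\alpha)\leq\E\prod_\alpha H(X'_\alpha)\leq\|H\|_p^M.
\]
Hence $N(G)^p\leq\int N(G^y)^p\,d\gamma(y)$. Subtract this from the identity.
\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}

The complement of $\mathcal{U}$ is open and $D$ is continuous, so we may assume that $F$ is bounded and continuous. Let $(Y_t)$ be a standard Brownian motion in $\R^n$ with $Y_0=0$, and define
\[
F_t(x)=F\big(Y_t+\sqrt{1-t}\,x\big),\qquad0\leq t\leq1.
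\]
This is an adapted process in $L^p(\gamma)$. It is bounded, and by dominated convergence it has continuous paths. Also $F_0=F$, and $F_1$ is a constant function.

For $s<t$ we have $F_t=(F_s)^y$ in the notation of Lemma \ref{lem:slice}, with
\[
\theta=\frac{t-s}{1-s},\qquad y=\frac{Y_t-Y_s}{\sqrt{t-s}}.
\]
Here $y$ is a standard Gaussian vector independent of the path up to time $s$. The lemma therefore shows that $\|F_t\|_p^p$ is a martingale and $D(F_t)$ is a supermartingale.

Let $\tau=\inf\{t:F_t\in\mathcal{U}\}$. Since $\mathcal{U}$ is closed, $F_0\notin\mathcal{U}$ and $F_1\in\mathcal{U}$, this is a stopping time with $0<\tau\leq1$. By continuity of the path, $\|F_\tau\|_p^p=(1+m_0)W(F_\tau)^p$. Then \eqref{local2} gives
\[
D(F_\tau)\geq\frac{m_0}{2M^2(1+m_0)}\|F_\tau\|_p^p\geq2^{-10k^2-25k-2}\|F_\tau\|_p^p\geq\kappa\|F_\tau\|_p^p.
\]
By optional stopping, with expectations taken over the Brownian motion,
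\[
D(F)\geq\E D(F_\tau)\geq\kappa\,\E\|F_\tau\|_p^p=\kappa\|F\|_p^p.
\]
This proves the proposition. \qed

\section{Conclusion for all dimensions}\label{sec:concl}

\subsection{Proof of Theorem \ref{thm:inverse}}

The upper bound follows from \eqref{WN}. The lower bound follows from \eqref{local2} on $\mathcal{U}$, and from Proposition \ref{prop:global} off $\mathcal{U}$. \qed

\subsection{Proof of inequality \eqref{main}}

Let $F\neq0$ be a $(1-\delta)$ near extremizer. If $p\delta\geq\kappa$, then
\[
\dist(F)\leq\|F\|_p\leq(p\delta/\kappa)^{1/\max(2,p)}\|F\|_p.
\]
Suppose that $p\delta<\kappa$, and normalize $F$. Then $\|F\|_p\geq1$ and $\dist(F)\leq\|\phi\|_p$. Since $D(F)\leq p\delta\|F\|_p^p$, Proposition \ref{prop:global} and \eqref{local2} give
\begin{equation}\label{msmall}
F\in\mathcal{U},\qquad m\leq2M^2D(F)\leq4M^2p\delta.
\end{equation}
If $k\geq3$, then \eqref{m} and Lemma \ref{lem:scalar}(c) yield $\|\phi\|_p\leq2m^{1/p}\leq2(p\delta/\kappa)^{1/p}$. The factor
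\[
(p/\kappa)^{1/p}=p^{1/p}\,2^{(10k^2+26k)(k+1)2^{-k}}
\]
is bounded independently of $k$. If $k=2$, take $\eta=\eta_0$. By \eqref{local1}, $\|a\|_p\leq\|a\|_2=O(\delta^{1/2})$. By \eqref{mu} and \eqref{msmall}, $\|b\|_p=O(\delta^{3/4})$. The implied constants are absolute, and \eqref{main} follows. \qed

\subsection{The upper bound in Theorem \ref{thm:asymp}}\label{sec:upper}

Let $F$ be a normalized $(1-\delta)$ near extremizer with $p\delta<\kappa$. By \eqref{msmall}, $m\to0$ as $\delta\to0$, uniformly in $n$ and $F$.

If $k\geq4$, take $\eta=\eta_0$. As $p\geq3$,
\begin{equation}\label{ap}
\|a\|_p^p\leq\eta_0\|a\|_2^2\leq\frac1{4M}\|a\|_2^2.
\end{equation}
Also $B\geq c_p\|b\|_p^p$ and $c_p\leq1$. So \eqref{local1} gives $D(F)\geq(1-Km^{1/k})c_p\|\phi\|_p^p$.

If $k=3$, then $p=2$, $\sigma=3/4$ and $B=\|b\|_2^2$. For any fixed $\eta\leq\eta_0$, Proposition \ref{prop:local} gives $D(F)\geq(\frac34-128\eta)\|\phi\|_2^2$ once $\delta$ is small in terms of $\eta$.

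In both cases the upper bound, uniform in $n$, follows from $\dist(F)\leq\|\phi\|_p$ and $D(F)\leq p\delta\|F\|_p^p$. \qed

\section{The optimal constant}\label{sec:const}

\noindent To prove \eqref{sharp} we must remove the factor $1-Km^{1/k}$ that appeared above. We do so by comparing $F$ with a constant slightly smaller than $1$.

\subsection{Preparation}

\begin{lemma}\label{lem:shift}
For each $k\geq6$ there is $t_k\in(0,1/2]$ such that
\[
c_p|z+t|^p\leq(1-t)\Phi(z)\qquad\text{whenever }|z|\geq\eta_0\text{ and }0\leq t\leq t_k.
\]
For $k\geq16$ one may take $t_k=1/2$.
\end{lemma}

\begin{proof}
First let $k\geq16$. Then
\begin{equation}\label{pbig}
p\geq15k^2,
\end{equation}
since $2^{16}/17>3840$ and $p/k^2$ increases with $k$ in this range. Put $w=1+z$, so that $z+t=w-(1-t)$. If $\re w\geq0$ or $|w|\geq2$, then $|z+t|\leq\frac32\max(1,|w|)$. By Lemma \ref{lem:scalar}(b), (c) and \eqref{pbig},
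\[
c_p|z+t|^p\leq M(3/4)^p\,2^{6k+7}\Phi(z)\leq\tfrac12\Phi(z).
\]
In the remaining case $\re z<-1$ and $|z|<3$, so $|z+t|^2\leq|z|^2-t\leq(1-t/9)|z|^2$. Hence
\[
c_p|z+t|^p\leq e^{-pt/18}\Phi(z)\leq e^{-2t}\Phi(z)\leq(1-t)\Phi(z).
\]

Now let $6\leq k\leq15$, so that $p>9$. The function $\Psi(z,t)=c_p|z+t|^p/\Phi(z)$ and its $t$-derivative are continuous for $|z|\geq\eta_0$ and $0\leq t\leq1/2$. As $|z|\to\infty$, $\Psi$ tends to $c_p<1$ uniformly in $t$. By Lemma \ref{lem:scalar}(c), $\Psi(z,0)\leq1$, and equality forces $z=-R$ with $R\geq2$ and $\psi(1/R)=c_p$. Here $R<4$, since otherwise $\psi(1/R)\geq(3/4)^p>2p2^{-p}$. Thus $\partial_t\Psi(z,0)=-p/R<-2$ on the compact set where equality holds. On a neighborhood of that set, $\Psi(z,t)\leq1-t$ for all small $t$. Off that neighborhood, $\Psi$ is bounded by a constant less than $1$ for all small $t$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(i) and (ii)}

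Inequality \eqref{sharp} says that $D(F)\geq c_p\dist(F)^p$. Let $F\in\mathcal{U}$ be normalized, take $\eta=\eta_0$, and put $t=2KB^{1/k}\leq1/2$. Since $k\geq6$, we have $p>k+1$. Suppose that
\begin{equation}\label{tcond}
t\leq t_k\qquad\text{and}\qquad2p(2K)^kt^{p-k-1}\leq1.
\end{equation}
As $t^k=(2K)^kB$, the second condition gives $pt^p\leq tB/2$.

Compare $F$ with the extremizer $1-t$. On $\Omega$ we use Lemma \ref{lem:shift}. Off $\Omega$ we use $c_p|a+t|^p\leq p(|a|^p+t^p)$, which holds because $2^{p-1}c_p\leq p$. With \eqref{ap} and \eqref{local1}, this yields
\begin{align*}
c_p\dist(F)^p\leq c_p\|\phi+t\|_p^p&\leq(1-t)B+p\|a\|_p^p+pt^p\\
&\leq\Big(1-\frac t2\Big)B+\frac p{4M}\|a\|_2^2\leq D(F).
\end{align*}

By \eqref{msmall}, if $\delta$ is small in terms of $k$, then every normalized $(1-\delta)$ near extremizer lies in $\mathcal{U}$ and satisfies \eqref{tcond}. This proves (ii).

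Let $k\geq16$. Then \eqref{tcond} holds for every normalized $F\in\mathcal{U}$, because $t_k=1/2$ and, by \eqref{pbig},
\[
2p(2K)^kt^{p-k-1}\leq2^{10k^2+24k+1-p}\leq1.
\]
So \eqref{sharp} holds on $\mathcal{U}$. By \eqref{pbig} again, $c_p\leq2^{k-p}\leq\kappa$. For $F\notin\mathcal{U}$, Proposition \ref{prop:global} therefore gives $D(F)\geq c_p\|F\|_p^p\geq c_p\dist(F)^p$. This proves (i). \qed

\section{Production of near extremizers}\label{sec:ex}

\noindent It remains to prove the statements of optimality. In this section $k$ and $n$ are fixed, and constants may depend on them.

Each example is a family of functions $F$ tending to $1$ in $L^p(\gamma)$. In computing $\dist(F)$, only extremizers $G$ with $\|G-1\|_p\leq2\|F-1\|_p$ matter. By Lemma \ref{lem:compact}, these have the form $G=e^S$, where $S\in V$ and $\|S\|_V=o(1)$ uniformly as $F\to1$. We call them \emph{competitors}.

\subsection{Hermite perturbations}\label{sec:hermite}

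Let $k\in\{2,3\}$, $h(x)=(x_1^3-3x_1)/\sqrt6$ and $F=1+sh$, with $s\downarrow0$. By Mehler's formula, $N(F)^M=1+\frac M2(\lambda_3^+-1)s^2+O(s^3)$. Since $p\leq2$, we have $\Phi(z)=O(|z|^2)$ on $\C$, and dominated convergence gives $\|F\|_p^p=1+\frac p2(p-1)s^2+o(s^2)$. Hence
\[
D(F)=\frac p2(p-\lambda_3^+)s^2+o(s^2).
\]
By \eqref{chart}, a competitor has $\|S\|_V=O(s)$ and $\|F-e^S\|_p=\|sh-S\|_p+O(s^2)$. So
\[
\dist(F)\geq s\inf_{S\in V}\|h-S\|_p-O(s^2).
\]
The infimum is positive because $h\notin V$. Thus the exponent $1/2$ in \eqref{main} is optimal for $k=2,3$.

For $k=3$ the infimum equals $1$ by orthogonality, and $p-\lambda_3^+=3/4$. Therefore
\begin{equation}\label{ex3}
D(F)\leq\big(\tfrac34+o(1)\big)\dist(F)^2.
\end{equation}
As $c_2=1$, this also proves Theorem \ref{thm:sharp}(iii) for $k=3$.

\subsection{Perturbations on small balls}

Let $k\geq4$, and fix a real $z<0$ with $\Phi(z)=c_p|z|^p$. Let $F=1+z1_{\{|x|<s\}}$ with $s\downarrow0$, and let $\omega$ be the Gaussian measure of the ball. Since $N(F)^p\geq|\E F|^p\geq1+pz\omega$,
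\[
D(F)\leq\Phi(z)\omega=c_p|z|^p\omega.
\]
Competitors tend to $1$ uniformly on the unit ball, so $\dist(F)^p\geq(1-o(1))|z|^p\omega$. Hence
\begin{equation}\label{ex4}
D(F)\leq(c_p+o(1))\dist(F)^p.
\end{equation}
This shows that neither the constant $c_p$ in Theorem \ref{thm:sharp} nor the exponent $1/p$ in \eqref{main} can be increased. Theorem \ref{thm:main} is now proved.

In this example and that of Subsection \ref{sec:hermite}, the number $\delta=1-N(F)/\|F\|_p$ depends continuously on $s$ and tends to zero with $s$. It is positive by \eqref{main}, so it takes every sufficiently small positive value. Moreover $D(F)=(1+o(1))p\delta$. Thus \eqref{ex3} and \eqref{ex4} give the lower bounds in Theorem \ref{thm:asymp}. Together with Subsection \ref{sec:upper}, this proves that theorem.

\subsection{Perturbations on half-spaces}

Let $k\in\{4,5\}$, so that $p'=1+1/(p-1)>1+1/k$. With the same $z$, take $F=1+z1_\Lambda$, where $\Lambda=\{x_1>L\}$ and $L\to\infty$. Put $\omega=\gamma(\Lambda)=e^{-(1+o(1))L^2/2}$.

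Consider two adjacent vertices $X_\alpha,X_\beta$. Integrating the joint density of their first coordinates over $[L,L+1]^2$, we see that both lie in $\Lambda$ with probability at least $\omega^{2/(1+r_1)+o(1)}=\omega^{1+1/k+o(1)}$. For three distinct vertices, the sum of the first coordinates has variance at most $3+6r_1$. So all three lie in $\Lambda$ with probability at most $\omega^{3/(1+2r_1)+o(1)}$. This is of smaller order, since $3/(1+2r_1)>2/(1+r_1)$.

Expand $\prod_\alpha(1+z1_\Lambda(X_\alpha))$. The terms of degree two are nonnegative, and so $N(F)^M\geq1+Mz\omega+\omega^{1+1/k+o(1)}$. Raising this to the power $p/M$ gives $N(F)^p\geq1+pz\omega+\omega^{1+1/k+o(1)}$. Therefore
\begin{equation}\label{half1}
D(F)\leq c_p|z|^p\omega-\omega^{1+1/k+o(1)}.
\end{equation}

Choose $l<\infty$ with $(1-1/l)p'>1+1/k$, and let $e^S$ be a competitor. On $\Lambda$, convexity gives $|F-e^S|^p\geq|z|^p-p|z|^{p-1}|e^S-1|$. By H\"older's inequality and \eqref{chart}, $\E[|e^S-1|1_\Lambda]=O(\|S\|_V\,\omega^{1-1/l})$. On the unit ball $F=1$, and by \eqref{chart} and the equivalence of norms on $V$, the ball contributes at least $c\|S\|_V^p$ to $\|F-e^S\|_p^p$, with $c>0$. Hence
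\[
\|F-e^S\|_p^p\geq|z|^p\omega-C\|S\|_V\,\omega^{1-1/l}+c\|S\|_V^p.
\]
Minimizing over $\|S\|_V$ gives
\begin{equation}\label{half2}
\dist(F)^p\geq|z|^p\omega-O\big(\omega^{(1-1/l)p'}\big).
\end{equation}
By \eqref{half1}, \eqref{half2} and the choice of $l$, we have $D(F)<c_p\dist(F)^p$ for all large $L$. This proves Theorem \ref{thm:sharp}(iii) for $k=4,5$, and completes the proof of Theorem \ref{thm:sharp}. \qed

\begin{remark}
The last example explains the change at $k=6$. For a perturbation on a set of measure $\omega$, interaction between vertices can lower the deficit by about $\omega^{1+1/k}$. Adjusting the extremizer lowers $\dist(F)^p$ by about $\omega^{1+1/(p-1)}$. The second effect dominates exactly when $2^k>(k+1)^2$.
\end{remark}

\end{document}
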